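\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbb B}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathfrak A}
\newcommand{\C}{\mathcal C}
\newcommand{\ext}[1]{\llbracket #1\rrbracket}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\WR}{\mathrm{WReach}}
\newcommand{\edge}{\mathrm{edge}}
\newcommand{\same}{\mathrm{same}}

\title{Algorithmic Locality in Semiring Semantics:\\ A Dichotomy for First-Order Provenance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
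In semiring semantics, a first-order sentence evaluates to an element of a commutative semiring, with quantifiers read as sums and products. In the Boolean case, locality makes evaluation fast on sparse structures: Grohe, Kreutzer and Siebertz showed that almost linear time suffices on every nowhere dense class. It is natural to ask for which semirings this remains true.

We answer this question for computations by semiring circuits. If the semiring satisfies an identity $x^i=x^j$ with $i\neq j$, then every sentence has circuits of size $O(n^{1+\varepsilon})$ on every nowhere dense class, and these can be built within the same time bound. If a naturally ordered semiring satisfies no such identity, then sentences with $k+1$ quantifiers can require size $n^{\Omega(k)}$, even when all relations are unary. Nowhere density is necessary as well, for classes closed under induced subgraphs. The resulting dichotomy is unconditional for naturally ordered semirings, and it holds for all commutative semirings under a standard hypothesis on the clique problem. The algorithm rests on a locality theorem that preserves quantifier rank and is valid in every commutative semiring.
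\end{abstract}

\section{Introduction}

Semiring semantics grew out of \emph{provenance} in databases \cite{GKT07} and was extended to full first-order logic by Gr\"adel and Tannen \cite{GT17}. Literals carry values from a commutative semiring $K$. Disjunctions and existential quantifiers add these values, while conjunctions and universal quantifiers multiply them. The choice of $K$ decides what one learns about a sentence: its truth in the Boolean semiring $\B$, its number of evaluation strategies in $\N$, its cost in the tropical semiring $\mathbb T=(\mathbb R_+^\infty,\min,+,\infty,0)$, or the clearance needed to verify it in a min-max semiring. The free distributive lattice $\mathrm{PosBool}[X]$ records which sets of facts suffice to make it true. A standard way to compute and store such values is a \emph{provenance circuit} \cite{DMRT14}.

A growing body of work examines which theorems of model theory survive in which semirings, for instance on elementary equivalence \cite{GM21} and preservation properties \cite{BDGP26}. Locality was taken up by Bizi\`ere, Gr\"adel and Naaf \cite{BGN23}, motivated in part by its algorithmic uses. They proved that sentences have Gaifman normal forms over lattice semirings. They also showed that such normal forms fail for sentences over $\N$ and $\mathbb T$, and for formulae over every naturally ordered semiring other than $\B$. They asked whether some weaker form of locality holds for absorptive semirings such as $\mathbb T$.

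The present paper determines how far the \emph{algorithmic} consequences of locality extend. Classically, a fixed sentence can be decided in linear time on planar structures \cite{FG01} and on classes of bounded expansion \cite{DKT13}, and in time $O(n^{1+\varepsilon})$ on nowhere dense classes \cite{GKS17}. The last result depends on a rank-preserving locality theorem, which has recently been simplified and extended to logics with counting and weights \cite{BGLS26,DT26}; see also \cite{BS26}. Boolean model checking has since been carried to monadically dependent graph classes \cite{DMT26}.

Less is known about provenance. Amarilli, Bourhis and Senellart \cite{ABS15} construct linear-size circuits on structures of bounded treewidth, both for Boolean provenance and for the $\N[X]$-provenance of unions of conjunctive queries. The closest predecessor of our work is due to Toru\'nczyk \cite{Tor20}, who obtains linear-size circuits over all commutative semirings on classes of bounded expansion. His weighted expressions aggregate by sums only, so they do not cover the universal quantifier of semiring semantics. Circuit lower bounds for Datalog provenance appear in \cite{DMRT14,FKR25}.

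\medskip
Products over the whole universe are the decisive difficulty. The value of $\forall y(Vy\lor(Uy\land Wx))$ is a polynomial of degree $n$ in the value of $Wx$, so it may take $n+1$ coefficients to describe how it depends on $x$. A bounded number suffices if $K$ is \emph{uniformly periodic}, that is, if there are $i<j$ with $x^i=x^j$ for all $x\in K$. This condition turns out to be the dividing line. We prove the following.
\begin{enumerate}
\item[(1)] In every commutative semiring, a structure can be cut into two overlapping parts, and any formula can be evaluated on their disjoint union without an increase of quantifier rank.
\item[(2)] If $K$ is naturally ordered and not uniformly periodic, then there are $\exists^k\forall$-sentences with only unary relations that need circuits of size $n^{\Omega(k)}$.
\item[(3)] Under a standard hypothesis on the clique problem, no fixed polynomial bounds the circuit size over any commutative semiring that is not uniformly periodic.
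\item[(4)] No fixed polynomial bounds the circuit size on a hereditary class that is not nowhere dense. This is unconditional if $K$ is naturally ordered, and uses the same hypothesis otherwise.
\item[(5)] If $K$ is uniformly periodic, then every sentence has circuits of size $O(n^{1+\varepsilon})$ on every nowhere dense class, and they can be constructed in time $O(n^{1+\varepsilon})$.
\item[(6)] In Boolean semantics, a hereditary class is nowhere dense if, and only if, all negation-free sentences have monotone circuits of almost linear size on it.
\end{enumerate}

Result (1), proved in Section~\ref{sec:overlap}, gives one answer to the question of \cite{BGN23}. The lower bounds (2)--(4) are in Section~\ref{sec:lower}. Section~\ref{sec:upper} proves (5), using (1) in place of a Gaifman normal form. Section~\ref{sec:dichotomy} combines these results into the dichotomy and derives (6).

\section{Semiring Semantics}

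All semirings are commutative and satisfy $0\ne1$. We write $s\le t$ if $s+c=t$ for some $c$, and call $K$ \emph{naturally ordered} if this preorder is antisymmetric. Both operations are monotone with respect to $\le$. An \emph{identity} of $K$ is an equation between polynomials over $\N$ that holds under all assignments in $K$. Identities pass to subsemirings, direct powers and quotients.

Vocabularies are finite and relational, with arities at least $1$. Universes are finite, and formulae are in negation normal form. A \emph{$K$-interpretation} $\pi$ with universe $A$ maps the literals $R\bar a$ and $\neg R\bar a$ to $K$. Equalities and inequalities get the value $1$ if true and $0$ if false. The value $\pi\ext{\varphi(\bar a)}$ is obtained by reading $\lor,\exists$ as sums and $\land,\forall$ as products.

Let $G$ be a graph on $A$. A tuple is \emph{guarded} in $G$ if any two of its entries are equal or adjacent. We say that $G$ \emph{supports} $\pi$ if $\pi(R\bar a)=0$ and $\pi(\neg R\bar a)=1$ for all unguarded $\bar a$. The interpretations considered in \cite{BGN23}, which are model-defining and track only positive information, are supported by their Gaifman graphs. We write $N_r(H)$ for the set of vertices at distance at most $r$ from $H$.

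It is convenient to treat all kinds of literals alike.

\begin{definition}[Weighted structure]
A \emph{signature} is a finite set of symbols, each with an arity $k\geq1$ and a \emph{default} in $\{0,1\}$. A \emph{structure $\A$ over $G$} assigns to each symbol a function $A^k\to K$ that takes the default value on all unguarded tuples. The values of these functions are the \emph{entries} of $\A$. We allow $A=\varnothing$.
\end{definition}

An interpretation supported by $G$ is such a structure, where $R$ and $=$ have default $0$, and $\neg R$ and $\ne$ have default $1$. The restriction $\A[B]$ is a structure over $G[B]$. In a disjoint union $\A\sqcup\A'$, tuples that meet both parts get the default value. Thus $\A[B\cup B']=\A[B]\sqcup\A[B']$ whenever $B$ and $B'$ are disjoint and no edge joins them. A \emph{predicate} is a pair $P,\overline P$ of unary symbols, interpreted by the indicator functions of a set and its complement.

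We shall also need to extract coefficients from products. For a finite commutative monoid $M$, let $K[M]$ be the monoid semiring, which consists of the formal sums $\sum_{\mu\in M}c_\mu\mu$ with $c_\mu\in K$.

\begin{definition}[Term]
\emph{Terms} are built from $0$, $1$ and atoms $R(\bar x)$ by $+$, $\cdot$ and the following quantifier. An \emph{$M$-term} is a formal sum $\mathbf t=\sum_{\nu\in M}t_\nu\nu$ with terms $t_\nu$, and it takes values in $K[M]$. For $\mu\in M$, the expression
\[ [\mu]\textstyle\prod_y\mathbf t \]
is a term. Its value is the coefficient of $\mu$ in the product of the values of $\mathbf t$ over all $y\in A$. The \emph{rank} of a term is the nesting depth of its quantifiers, and $t^\A(\bar a)$ denotes its value.
\end{definition}

Every formula is a term of the same rank. For $\forall$, take the trivial monoid. For $\exists$, take $M=\{1,z,z^2\}$ with $z^3=z^2$ and use $\sum_yt=[z]\prod_y(1+tz)$. For a predicate $P$, we abbreviate $\prod_y(\overline P(y)\,1_M+P(y)\,\mathbf t)$ by $\prod_{y\in P}\mathbf t$. This is the product over the elements of $P$.

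\section{Overlap Locality}\label{sec:overlap}

Our locality theorem refers to a whole set $H$ of elements and makes no assumption on the semiring. Fix $q\in\N$ and put $\rho=2^q$. For a structure $\A$ over $G$ and $H\subseteq A$, let $d(a)\in\N\cup\{\infty\}$ be the distance from $a$ to $H$, and define
\[ \A^H=\A[N_\rho(H)]\;\sqcup\;\A[A\setminus H]. \]
We call the two summands the \emph{inner} and the \emph{outer} part. Elements with $0<d(a)\le\rho$ have a copy in each. We expand $\A^H$ by predicates $\In_i$ and $\Out_i$ for $0\le i\le\rho$. Here $\In_i$ consists of the inner copies of the elements with $d(a)\le i$, and $\Out_i$ of the outer copies of those with $d(a)>i$.

\begin{theorem}[Overlap]\label{thm:overlap}
For every term $t(\bar x)$ of rank at most $q$ there is a term $t^\circ(\bar x)$ of no larger rank such that, for all semirings $K$, structures $\A$, sets $H$ and tuples $\bar a$ from $H$,
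\[ t^\A(\bar a)=(t^\circ)^{\A^H}(\bar a). \]
If $t$ is a first-order formula, then $t^\circ$ can be chosen to be one.
\end{theorem}

The proof halves a gap at each quantifier, as is familiar from Ehrenfeucht--Fra\"{\i}ss\'e games. Shelah's composition theorem for distorted sums \cite{She96} is a classical relative.

\begin{proof}
We prove a more general statement by induction on $t$. Let $t(\bar x,\bar y)$ have rank at most $p$, and let $i\ge0$ satisfy $i+2^p\le\rho$. Then there is a term $t'$ of no larger rank such that $t^\A(\bar a,\bar b)=(t')^{\A^H}(\bar a,\bar b)$ whenever
\[ d(a)\le i\ \text{ for all }a\in\bar a,\qquad d(b)>i+2^p\ \text{ for all }b\in\bar b. \]
On the right-hand side, $\bar a$ is read in the inner part and $\bar b$ in the outer part. The theorem is the case where $p=q$, $i=0$ and $\bar y$ is empty.

Atoms remain unchanged. This is clearly correct if all their variables lie in $\bar x$, or all in $\bar y$. Otherwise the instantiated tuple contains two elements at distance at least $2$, so the atom has its default value in both structures. Constants, sums and products are immediate.

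Let $t=[\mu]\prod_z\mathbf t$ and put $j=i+2^{p-1}$. We split the product according to whether $d(z)\le j$. If $d(z)\le j$, we add $z$ to $\bar x$ and apply the induction hypothesis with parameters $(p-1,j)$. This is possible since $j+2^{p-1}=i+2^p$, and it yields an $M$-term $\mathbf t'$. If $d(z)>j$, we add $z$ to $\bar y$ and use the parameters $(p-1,i)$, which yields $\mathbf t''$. Each element of $A$ has exactly one copy in $\In_j\cup\Out_j$, so we can take
\[ t'=\sum_{\nu\nu'=\mu}\Big([\nu]\prod_{z\in\In_j}\mathbf t'\Big)\cdot\Big([\nu']\prod_{z\in\Out_j}\mathbf t''\Big). \]
For first-order formulae, the same split turns $\exists z\,\varphi$ into $\exists z(\In_jz\land\varphi')\lor\exists z(\Out_jz\land\varphi'')$. It turns $\forall z\,\varphi$ into the conjunction of $\forall z(\neg\In_jz\lor(\In_jz\land\varphi'))$ and the corresponding formula for $\Out_j$ and $\varphi''$.
\end{proof}

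The theorem is useful when $H$ consists of many small pieces that are far apart. The inner part then falls into pieces of bounded radius, and the outer part is the same for all $\bar a$ from $H$.

\section{Provenance Circuits in Semiring Semantics}

A \emph{circuit} has input gates, the constants $0$ and $1$, and binary gates for $+$ and $\cdot$. Its \emph{size} is the number of gates. Other constants, subtraction and tests on values are not available.

\begin{definition}[Circuit for a sentence]
Let $\psi$ be a sentence and $G$ a graph. A \emph{circuit for $\psi$ on $G$ over $K$} is a circuit that outputs $\pi\ext\psi$ for every $K$-interpretation $\pi$ supported by $G$. Its inputs are values of literals on guarded tuples. It may read $R\bar a$ only if $R$ occurs positively in $\psi$, and $\neg R\bar a$ only if $R$ occurs negatively.
\end{definition}

Our lower bounds use negation-free sentences. For these it makes no difference whether correctness is required only for the interpretations of \cite{BGN23}, since every assignment to the positive literals extends to one of them.

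Both the output of a circuit and the value of $\psi$ are polynomials over $\N$ in the inputs. Correctness over $K$ is therefore an identity of $K$, which gives the following.

\begin{lemma}[Transfer]\label{lem:transfer}
If $L$ satisfies all identities of $K$, then every circuit for $\psi$ on $G$ over $K$ is also one over $L$.
\end{lemma}

A class $\C$ of graphs is \emph{hereditary} if it is closed under induced subgraphs. The \emph{$r$-subdivision} of a graph replaces each edge by a path with $r$ inner vertices. The class $\C$ is \emph{nowhere dense} if for every $r$ there is an $m$ such that no graph in $\C$ contains the $r$-subdivision of the $m$-clique as a subgraph \cite{NO11}. Examples are planar graphs, graphs of bounded degree, and all classes of bounded expansion.

A sentence of quantifier rank $q$ has circuits of size $O(n^q)$ on all $n$-vertex graphs. We ask two questions about a pair $(K,\C)$, where hidden constants may depend on the sentence and on $\varepsilon$.
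\begin{enumerate}
\item[(1)] Does it have \emph{fixed-polynomial circuits}? That is, is there one exponent $c$ such that every sentence has circuits of size $O(n^c)$ over $K$ on the graphs in $\C$?
\item[(2)] Does it have \emph{almost linear circuits}? That is, does every sentence have circuits of size $O(n^{1+\varepsilon})$ for every $\varepsilon>0$?
\end{enumerate}

\section{Counterexamples Against Small Circuits}\label{sec:lower}

\subsection{A Sentence Without Small Circuits}

For $k\ge1$ consider the following sentence, in which all relations are unary:
\[ \psi_k=\exists x_1\dots\exists x_k\,\forall y\,\cdots \]
more precisely,
\[ \psi_k=\exists x_1\dots\exists x_k\Big(\bigwedge_{i\le k}S_ix_i\;\land\;\forall y\bigwedge_{j\le k}\Big(V_jy\lor\big(U_jy\land\bigwedge_{i\le k}W_{ij}x_i\big)\Big)\Big). \]
Unary tuples are always guarded, so the graph plays no role for $\psi_k$.

\begin{theorem}\label{thm:lower}
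Let $K$ be naturally ordered and not uniformly periodic. On a universe of size $n\ge6$, every circuit for $\psi_k$ over $K$ has at least $(n/6)^{k/10}$ gates.
\end{theorem}

We use parse trees, following Jerrum and Snir \cite{JS82}. The obstacle is that a correct circuit need not compute the right formal polynomial, and we know very little about the identities of $K$. The next lemma provides the control that we need.

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $K$ be naturally ordered and not uniformly periodic. There is a sign $s\in\{1,-1\}$ with the following property. Suppose that $g=m$ is an identity of $K$, where $g$ is a polynomial over $\N$ and $m$ is a monomial with coefficient $1$. Then $m$ occurs in $g$, and every monomial $m'$ of $g$ satisfies $s(\deg_zm'-\deg_zm)\ge0$ for all variables $z$.
\end{lemma}

\begin{proof}
For $i,j\in\N$, write $i\preceq j$ if $t^i\le t^j$ for all $t\in K$. By the assumptions on $K$, this is a partial order. It is preserved by adding the same number to both sides. If $i+p\preceq i$ and $j\preceq j+p'$ with $p,p'>0$, then $h+pp'\preceq h\preceq h+pp'$ for $h=\max(i,j)$, which is impossible. Hence there is a sign $s$ such that $i\preceq j$ implies $s(i-j)\ge0$.

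First let $g$ have one variable and let $m=x^j$. Let $I$ be the set of exponents in $g$. It is non-empty since $g(1)=1$. Every $i\in I$ satisfies $i\preceq j$, so $s(i-j)\geq0$.

Suppose that $j\notin I$. The polynomial $g$ is not a single power $x^i$, as $K$ is not uniformly periodic. So $1=g(1)\ge1+1\ge1$, and addition in $K$ is idempotent. Put $P=\{i-j:i\in I\}$. All $p\in P$ have sign $s$, and for all $h\ge j$ we have
\[ t^h=\sum_{p\in P}t^{h+p}\quad(t\in K),\qquad h+p\preceq h\quad(p\in P). \]
Let $L>0$ be a common multiple of the elements of $P$ and let $N=|P|L$. For $h\ge j+N\max_{p\in P}|p|$, we apply the equation $N$ times and obtain $t^h$ as a sum of powers $t^{h+p_1+\dots+p_N}$. In each exponent some $p$ occurs at least $L/|p|$ times. Taking these $L/|p|$ steps first, we see that $h+p_1+\dots+p_N\preceq h+sL\preceq h$. By idempotence, $t^h\le t^{h+sL}\le t^h$ for all $t$, a contradiction. So $j\in I$.

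In the general case, substitute $x$ for $z$ and $1$ for all other variables to get the inequality for $z$. Substituting $x$ for all variables shows that some monomial of $g$ has the same total degree as $m$. By the inequalities, this monomial is $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Regard the input literals as indeterminates. We call those for $S_i$, $U_j$ and $V_j$ \emph{selectors} and divide them into \emph{blocks}. For each $i$ there is a block $\{S_ia:a\in A\}$. For each $j$ and $a\in A$ there is a block $\{U_ja,V_ja\}$, which we call a \emph{bit of counter $j$}. There are $kn$ bits in total.

A \emph{choice} $\sigma$ picks one selector from each block. Let $a_i^\sigma$ be the element picked for $S_i$, and let $c_j^\sigma$ be the number of bits of counter $j$ in which $U_j$ is picked. Multiplying out, the value of $\psi_k$ is
\[ f=\sum_\sigma m_\sigma,\qquad\text{where}\quad m_\sigma=\prod_{z\in\sigma}z\cdot\prod_{i,j\le k}(W_{ij}a_i^\sigma)^{c_j^\sigma}. \]
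Let $g$ be the polynomial over $\N$ computed by a correct circuit, so that $f=g$ is an identity of $K$. We record two facts.
\begin{enumerate}
\item[(a)] Every monomial of $g$ contains a selector from every block. Otherwise, set that block to $0$ and all other inputs to $1$. Then $f=0$ and $g\ge1$, which is impossible in a naturally ordered semiring.
\item[(b)] Every $m_\sigma$ occurs in $g$. Moreover, if all selectors in a monomial $m'$ of $g$ belong to $\sigma$, then $s(\deg_zm'-\deg_zm_\sigma)\ge0$ for all $z$. To see this, set the selectors outside $\sigma$ to $0$ and apply Lemma~\ref{lem:rigid}.
\end{enumerate}

A \emph{parse tree} is obtained by unfolding the circuit from its output, keeping one child of each addition and both children of each multiplication, and avoiding the constant $0$. The monomials of $g$ are precisely the products of the leaves of parse trees.

Fix a parse tree of $m_\sigma$ for every $\sigma$. Each block occurs at exactly one of its leaves. Walk down from the root, always to a child with the largest number of bits below it, until at most $2kn/3$ bits remain. At least $kn/3$ bits then remain. Let $v(\sigma)$ be the gate reached. It splits the blocks into two \emph{sides}, those below this node and the others, and each side has at least $kn/3$ bits.

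Fix a gate $v$ and let $\Gamma=\{\sigma:v(\sigma)=v\}$ be non-empty. It suffices to show that $\Gamma$ contains at most a fraction $(6/n)^{k/10}$ of all choices.

For $\sigma,\sigma'\in\Gamma$, we can exchange the two subtrees at $v$. This gives two monomials of $g$ whose product is $m_\sigma m_{\sigma'}$. By (a), neither of them misses a block, so $\sigma$ and $\sigma'$ have the same sides. The selectors of the two monomials therefore form the choices $\eta,\eta'$ that agree with $\sigma$ on one side and with $\sigma'$ on the other. Applying (b) to both and adding gives
\begin{equation}\label{eq:exchange}
 s\big(\deg_zm_\sigma+\deg_zm_{\sigma'}-\deg_zm_\eta-\deg_zm_{\eta'}\big)\ge0\qquad\text{for all }z.
\end{equation}

If every $a_i^\sigma$ is constant on $\Gamma$, the fraction is at most $n^{-k}$ and we are done. So fix $i$ such that $a_i^\sigma$ is not constant. Call the side that does not contain the block of $S_i$ the \emph{far} side. Let $d_j^\sigma$ be the contribution of the far side to $c_j^\sigma$.

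Suppose that $a_i^\sigma\ne a_i^{\sigma'}$, and let $z=W_{ij}a_i^\sigma$. The degree of $z$ is $c_j^\sigma$ in $m_\sigma$ and $0$ in $m_{\sigma'}$. In $m_\eta$ and $m_{\eta'}$ its degrees are $c_j^\sigma-d_j^\sigma+d_j^{\sigma'}$ and $0$, in some order. So \eqref{eq:exchange} says that $s(d_j^\sigma-d_j^{\sigma'})\ge0$, and by symmetry $d_j^\sigma=d_j^{\sigma'}$. Two members of $\Gamma$ that agree on $a_i$ both differ there from a third member. Hence every $d_j^\sigma$ is constant on $\Gamma$.

Let $h$ be the number of counters with at least $n/6$ bits on the far side. From $kn/3\le hn+(k-h)n/6$ we get $h\ge k/5$. For a uniformly random choice, the corresponding numbers $d_j^\sigma$ are independent and binomially distributed. Each takes any given value with probability at most $\sqrt{6/n}$. So the fraction of choices in $\Gamma$ is at most $(6/n)^{h/2}\le(6/n)^{k/10}$.
\end{proof}

For the tropical semiring, hardness persists for algorithms that may inspect the values.

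\begin{proposition}\label{prop:tropical}
Evaluating sentences in $\mathbb T$ is $\mathrm W[1]$-hard when parameterised by the sentence, even if all relations are unary and all finite costs are integers written in unary.
\end{proposition}

\begin{proof}
Take a graph on $\{1,\dots,m\}$ with $m\ge2$, and a universe of size $m^2$. Give $Z$ the costs $1,\dots,2m$ on $2m$ elements and cost $0$ elsewhere. For literals $\alpha,\beta$ of costs $u,v\in\{1,\dots,m\}$, the conjunction of two copies of $\forall z(Zz\lor(\alpha\land\beta))$ costs
\[ 2\sum_{z=1}^{2m}\min(z,u+v)=(4m+1)(u+v)-(u+v)^2. \]
Conjoin two further unary literals of costs $b(u)$ and $b(v)$, where $b(u)=2u^2+(4m+1)(m-u)$. The total is $C+(u-v)^2$, with $C=2m(4m+1)$.

Represent each vertex $u$ by an element that stores $u$ and $b(u)$ in unary relations. Represent each ordered edge by an element that stores these numbers for both ends. Quantifiers can be restricted to either kind of element by relations with costs $0$ and $\infty$. By quantifying existentially over edges and comparing both ends, we obtain a formula $\edge(x,x')$ that costs exactly $2C$ on adjacent vertices and more on all other pairs. The sentence $\exists x_1\dots\exists x_k\bigwedge_{i<j}\edge(x_i,x_j)$, with the $x_i$ restricted to vertices, costs $2C\binom k2$ if, and only if, there is a $k$-clique.
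\end{proof}

\subsection{Semirings That Are Not Naturally Ordered}

Circuits over $\F_2$ can simulate all Boolean circuits, so unconditional results for arbitrary semirings are beyond current methods. We use the following non-uniform version of $\mathrm{FPT}\ne\mathrm W[1]$.

\medskip\noindent\textbf{Clique Hypothesis.} There is no constant $c$ such that, for every fixed $k$, the existence of a $k$-clique in $m$-vertex graphs can be decided by Boolean circuits of size $O(m^c)$.

\medskip
Finite fields are the only new case that we have to consider.

\begin{lemma}\label{lem:alternative}
If $K$ is not uniformly periodic, then at least one of the following holds.
\begin{enumerate}
\item[(i)] The identities of $K$ hold in some naturally ordered semiring that is not uniformly periodic.
\item[(ii)] For some prime $p$, they hold in all finite fields of characteristic $p$.
\end{enumerate}
\end{lemma}

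\begin{proof}
If $\N$ embeds in $K$, then (i) holds. So assume that $m\cdot1=(m+h)\cdot1$ for some $m\ge0$ and $h\ge1$.

Let $F\subseteq K^K$ be the subsemiring generated by the identity function $x$. The powers of $x$ are pairwise distinct. The relation $\sim$, defined by $u\sim v$ if $u\le v\le u$, is a congruence of $F$, and the natural preorder of the quotient is antisymmetric. If the powers of $x$ remain distinct in the quotient, then (i) holds.

Otherwise there are a power $u$ of $x$, a positive power $y$ of $x$, and $c,d\in F$ with
\[ uy=u+c,\qquad u=uy+d. \]
For $f,g\in\N[Y]$, write $f\approx g$ if $u+cf(y)=u+cg(y)$. This relation is compatible with addition. It is also compatible with multiplication by $Y$: multiply the defining equation by $y$ and add $d$. So it is a congruence. The quotient $R=\N[Y]/{\approx}$ is a homomorphic image of the subsemiring generated by $y$, and thus satisfies the identities of $K$. From $u+c+d=u$ we obtain
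\[ u+hc=u+(m+h)c+md=u+mc+md=u. \]
Hence $h\approx0$, and $R$ is a quotient of the ring $(\mathbb Z/h\mathbb Z)[Y]$.

By induction on $n$, we have $uy^n=u+c(1+y+\dots+y^{n-1})$. These elements are pairwise distinct, so $R$ is infinite. Write $h=p_1\cdots p_l$ with primes $p_i$. The $i$-th factor of the chain $R\supseteq p_1R\supseteq p_1p_2R\supseteq\dots\supseteq hR=0$ is an image of the additive group $R/p_iR$. So $R/pR$ is infinite for some prime $p$. An infinite quotient of $\F_p[Y]$ is $\F_p[Y]$ itself, and this ring maps onto every finite field of characteristic $p$.
\end{proof}

In characteristic $p$, write ${\sim}\varphi$ for the disjunction of a true equality $x=x$ and $p-1$ copies of $\varphi$. Its value is $1$ minus the value of $\varphi$. Given a formula $\edge(x,x')$, put
\begin{equation}\label{eq:noclique}
 \xi_k=\forall x_1\dots\forall x_k\,{\sim}\Big(\bigwedge_iPx_i\land\bigwedge_{i<j}\edge(x_i,x_j)\Big).
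\end{equation}
Suppose that $P$ is the indicator function of the vertex set of a graph. Suppose also that on these vertices, $\edge$ is the indicator function of the adjacency relation, or of its orientation along a linear order. Then $\xi_k$ has value $0$ if there is a $k$-clique, and $1$ otherwise.

\begin{proposition}\label{prop:nonperiodic}
Let $K$ not be uniformly periodic and let $\C$ contain graphs of every size. If $K$ is naturally ordered, or if the Clique Hypothesis holds, then $(K,\C)$ does not have fixed-polynomial circuits.
\end{proposition}

\begin{proof}
In case (i) of Lemma~\ref{lem:alternative}, which includes all naturally ordered $K$, apply Lemma~\ref{lem:transfer} and Theorem~\ref{thm:lower}.

In case (ii), we encode a graph with $m\geq2$ vertices by unary relations on $n=pm^2$ elements. Let $Q$ be the least power of $p$ with $Q\ge m$, and work in $\F_Q$. Let $T$ and $T'$ be the indicator functions of a set of $Q-1$ elements and of its complement. For literals $\alpha,\beta$, let $\delta$ be the disjunction of $\alpha$ and $p-1$ copies of $\beta$, and put
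\[ \same(\alpha,\beta)={\sim}\forall z\big(T'z\lor(Tz\land\delta)\big). \]
Its value is $1-(\alpha-\beta)^{Q-1}$, which is $1$ if the two literals have equal values and $0$ otherwise.

Let $P$ mark $m$ elements as vertices, and give them distinct values of $J$. For each ordered pair $(u,v)$ of distinct vertices, reserve an element $y$ with $Ly=Ju$ and $L'y=Jv$, and let $Cy\in\{0,1\}$ say whether $uv$ is an edge. Elsewhere let $C$ be $0$. Then
\[ \edge(x,x')=\exists y\big(Cy\land\same(Jx,Ly)\land\same(Jx',L'y)\big) \]
defines adjacency. The resulting sentence $\xi_k$ depends only on $k$ and $p$. A circuit of size $O(n^c)$ for it over $K$ is also correct over $\F_Q$. Each field operation takes $(\log m)^{O(1)}$ Boolean gates. So we get Boolean circuits of size $O(m^{2c+1})$ for $k$-cliques, for every $k$.
\end{proof}

\subsection{Classes That Are Not Nowhere Dense}

Here we use the theorem of Razborov \cite{Raz85}, in the form proved by Alon and Boppana \cite{AB87}: for fixed $k\ge3$, monotone Boolean circuits that detect $k$-cliques in $m$-vertex graphs have size $\Omega((m/\log m)^k)$.

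\begin{proposition}\label{prop:dense}
Let $\C$ be hereditary and not nowhere dense. If $K$ is naturally ordered, or if the Clique Hypothesis holds, then $(K,\C)$ does not have fixed-polynomial circuits.
\end{proposition}

\begin{proof}
There is an $r$ such that, for every $m$, some $G\in\C$ with at most $(r+1)m^2$ vertices contains the $r$-subdivision of the $m$-clique. Let $P$ mark its $m$ branch vertices and order them linearly. For $u<v$, direct the subdivided edge from $u$ to $v$. Give its first arc the $E$-value $e_{uv}$ and its other arcs the value $1$. All other $E$-values are $0$. Let $\edge(x,x')$ be the existential formula asserting an $E$-walk of length $r+1$. On branch vertices its value is $e_{uv}$ if $u<v$, and $0$ otherwise.

Suppose that every sentence has circuits of size $O(n^c)$. If no positive multiple of $1$ is $0$ in $K$, which is the case for naturally ordered $K$, then the subsemiring generated by $1$ maps onto $\B$. By Lemma~\ref{lem:transfer}, the circuits for $\exists x_1\dots\exists x_k(\bigwedge_iPx_i\land\bigwedge_{i<j}\edge(x_i,x_j))$ give monotone circuits of size $O(m^{2c})$ for $k$-cliques. This is impossible for large $k$. Otherwise that subsemiring maps onto some $\F_p$, and the circuits for the sentences \eqref{eq:noclique} contradict the Clique Hypothesis.
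\end{proof}

\section{Almost Linear Circuits for Uniformly Periodic Semirings}\label{sec:upper}

We now prove that the obstacles found in Section~\ref{sec:lower} are the only ones.

\begin{theorem}\label{thm:upper}
Let $K$ be uniformly periodic, $\C$ nowhere dense, $\psi$ a sentence and $\varepsilon>0$. Given a graph $G\in\C$ with $n$ vertices, one can construct in time $O(n^{1+\varepsilon})$ a circuit for $\psi$ on $G$ over $K$ of size $O(n^{1+\varepsilon})$ and depth $O(\log n)$. If $\C$ has bounded expansion, then time and size are $O(n)$. The circuit depends on $K$ only through the identity $x^i=x^j$.
\end{theorem}

The Boolean algorithm of \cite{GKS17} does not carry over directly. It uses negation, and it searches for scattered sets of elements that satisfy a formula, whereas a circuit cannot inspect its inputs. The normal forms of \cite{BGN23} avoid negation, but they cover only sentences over lattice semirings and do not preserve the rank. We keep the graph-theoretic ingredients of \cite{GKS17}, namely sparse covers and the strategy for the splitter game, and replace the logical part. Our recursion reduces a term to terms of the \emph{same} rank on clusters of bounded radius, and terms of \emph{smaller} rank on the rest of the structure.

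\subsection{Toolbox}

Fix a semiring $K$ and an identity $x^i=x^j$ of $K$ with $i<j$. All polynomial maps below have coefficients in $\N$.

\paragraph{Composition.}
The first lemma is a theorem in the style of Feferman and Vaught \cite{FV59} for arbitrarily many summands. Decompositions for weighted logics were studied by Droste and Paul \cite{DP18}. We need a version that preserves the rank and computes a bounded number of semiring values by fixed polynomials. This is the only place where the identity is used.

\begin{lemma}[Composition]\label{lem:composition}
For every closed term $t$ of rank at most $q$ there are a vector $\theta$ of $N$ closed terms of rank at most $q$, for some $N$, and polynomial maps $F\colon K^N\times K^N\to K^N$ and $o\colon K^N\to K$ with the following property. For all structures $\A_1,\dots,\A_m$, the value of $t$ in $\A_1\sqcup\dots\sqcup\A_m$ is obtained by combining $\theta^{\A_1},\dots,\theta^{\A_m}$ with $F$, in any bracketing, and applying $o$.

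If $t=[\mu]\prod_{y\in P}\mathbf t$, then there is also a vector of closed terms of rank less than $q$ that can be used instead of $\theta$ for every $\A_l$ in which $P$ is empty.
\end{lemma}

\begin{proof}
Let $Z$ be a finite set of variables. A \emph{piece} is a structure together with a partial assignment from $Z$ to its universe, up to isomorphism. Two pieces are \emph{compatible} if their assignments have disjoint domains. In that case their disjoint union is a piece.

A \emph{scheme} for a term $t$ with free variables in $Z$ consists of a number $N$, polynomial maps $F$ and $o$, a relation ``$s\in K^N$ \emph{describes} the piece $\mathfrak a$'', and a vector $\theta_Y$ of $N$ terms for each $Y\subseteq Z$. The terms in $\theta_Y$ have their free variables in $Y$, and their rank is at most that of $t$. We require the following.
\begin{enumerate}
\item[(S1)] If $\mathfrak a$ assigns exactly the variables in $Y$, then the value of $\theta_Y$ in $\mathfrak a$ describes $\mathfrak a$.
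\item[(S2)] If $s,s'$ describe compatible pieces, then $F(s,s')$ describes their union.
\item[(S3)] If $s$ describes a piece that assigns all of $Z$, then $o(s)$ is the value of $t$ in it.
\end{enumerate}
We construct schemes for all $t$ and $Z$ by induction on $t$. The case $Z=\varnothing$ gives the first statement.

\smallskip\noindent\emph{Atoms.} For $R(\bar x)$ with default $\delta$, take $N=1$, let $F$ be multiplication, and let $o$ be the identity. A piece is described by the value of the atom if it assigns all of $\bar x$, by $1$ if it assigns none of $\bar x$, and by $\delta$ otherwise. Condition (S2) holds because $\delta^2=\delta$ and because tuples that meet both pieces have value $\delta$.

\smallskip\noindent\emph{Constants, sums and products.} Constants need no coordinates. Finitely many schemes can be run side by side, and their outputs can be added or multiplied.

\smallskip\noindent\emph{Quantifiers.} Let $t=[\mu]\prod_y\mathbf t$, where $\mathbf t$ is an $M$-term and $y\notin Z$. Run the schemes for the coefficients of $\mathbf t$ side by side, over $Z\cup\{y\}$. This gives an \emph{old} scheme $(N,F,o,\theta_Y)$ whose output $o(s)\in K[M]$ is the value of $\mathbf t$.

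Let $E$ be the finite monoid of monomials in $X=(X_1,\dots,X_N)$ modulo the relations $X_l^i=X_l^j$. Any polynomial in $X$ with coefficients in $K[M]$ \emph{reduces} to an element $\gamma\in K[M\times E]$. Since $K$ satisfies $x^i=x^j$, substituting a vector $w\in K^N$ for $X$ gives a well-defined homomorphism
\[ K[M\times E]\to K[M],\qquad\gamma\mapsto\gamma(w), \]
and reduction does not change the value at $w$.

The vectors of the new scheme are pairs $(s,\gamma)$ with $s\in K^N$ and $\gamma\in K[M\times E]$. Let $\mathfrak a$ be a piece with universe $A$ that assigns $Y\subseteq Z$. We say that $(s,\gamma)$ describes $\mathfrak a$ if two conditions hold. First, $s$ describes $\mathfrak a$ in the old scheme, with $y$ unassigned. Second, for every piece $\mathfrak b$ that assigns exactly $Z\setminus Y$ and every $w$ that describes $\mathfrak b$ in the old scheme,
\begin{equation}\label{eq:context}
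 \gamma(w)=\prod_{a\in A}\mathbf t^{\,\mathfrak a\sqcup\mathfrak b}(y\mapsto a).
\end{equation}

For (S1), expand $o(F(\theta_{Y\cup\{y\}},X))$ as a polynomial in $X$ and reduce it. The result is an $(M\times E)$-term $\mathbf g$ whose rank is at most that of $\mathbf t$. By the old scheme, the factor for $a$ in \eqref{eq:context} is $\mathbf g^{\mathfrak a}(y\mapsto a)$ evaluated at $w$. As evaluation at $w$ is a homomorphism, we can take for $\gamma$ the value of $\prod_y\mathbf g$ in $\mathfrak a$. Its coefficients are terms of rank at most that of $t$. For $s$ we take the value of the old $\theta_Y$.

For (S2), let $(s,\gamma)$ and $(s',\gamma')$ describe compatible pieces $\mathfrak a$ and $\mathfrak a'$. Represent the elements of $E$ by their least monomials, and let $\gamma''$ be the reduction of
\[ \gamma\big(F(s',X)\big)\cdot\gamma'\big(F(s,X)\big). \]
Its coefficients are fixed polynomials in $s,s',\gamma,\gamma'$. Let $\mathfrak b$ assign the variables of $Z$ that remain, and let $w$ describe it. Then $F(s',w)$ describes $\mathfrak a'\sqcup\mathfrak b$ and $F(s,w)$ describes $\mathfrak a\sqcup\mathfrak b$. So the two factors, evaluated at $w$, are the products of the values of $\mathbf t$ in $\mathfrak a\sqcup\mathfrak a'\sqcup\mathfrak b$ over the elements of $\mathfrak a$ and of $\mathfrak a'$, respectively. Hence $(F(s,s'),\gamma'')$ describes $\mathfrak a\sqcup\mathfrak a'$.

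For (S3), let $w_0$ be the value of the old $\theta_\varnothing$ in the empty structure. This is a fixed vector of multiples of $1$. Output the coefficient of $\mu$ in $\gamma(w_0)$.

\smallskip
Finally, suppose that $t$ is closed, that its quantifier is relativised to $P$, and that $P$ is empty in $\mathfrak a$. Then every factor in \eqref{eq:context} is $1$. So $\mathfrak a$ is described by $(s,1)$, where $s$ is the value of the old $\theta_\varnothing$. These terms have smaller rank than $t$.
\end{proof}

\paragraph{Deletion.}
A single element can be removed at the price of a larger signature.

\begin{lemma}[Deletion]\label{lem:deletion}
For every closed term $t$ there are finitely many closed terms of no larger rank, in a new signature, and a polynomial with the following property. For every structure $\A$ over $G$ and every $v\in A$, the value $t^\A$ is this polynomial applied to the values of these terms in a structure $\A_{-v}$ over $G-v$ and to boundedly many entries of $\A$. Each entry of $\A_{-v}$ is $0$, $1$ or an entry of $\A$, determined by its position and by $v$.
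\end{lemma}

\begin{proof}
We define $\A_{-v}$ together with a structure $\A_v$ on $\{v\}$. Add a predicate $S$ for the set $\{v\}$. For each symbol $R$ of arity $k$ and each $J\subsetneq\{1,\dots,k\}$, add a symbol $R_J$ of arity $k-|J|$ with the same default as $R$. In $\A_{-v}$, let $R_J(\bar a)$ be the value of $R$ on the tuple obtained from $\bar a$ by inserting $v$ at the positions in $J$. This respects the default. In $\A_v$, let $R_J$ take its default value. Add also a unary symbol $R_*$, with value $R(v,\dots,v)$ in $\A_v$ and $0$ in $\A_{-v}$.

Replace every atom $R(x_1,\dots,x_k)$ of $t$ by
\[ R_*(x_1)\prod_{l\le k}S(x_l)\;+\sum_{J\subsetneq\{1,\dots,k\}}R_J\big((x_l)_{l\notin J}\big)\prod_{l\in J}S(x_l)\prod_{l\notin J}\overline S(x_l). \]
The resulting term has the same rank as $t$, and its value in $\A_{-v}\sqcup\A_v$ is $t^\A$. Now apply Lemma~\ref{lem:composition}. In the one-element structure $\A_v$, every closed term is a fixed polynomial in the entries.
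\end{proof}

\paragraph{Sparsity.}
Given a linear order on the vertices of $G$, let $\WR_r[v]$ be the set of vertices $u$ that are joined to $v$ by a path of length at most $r$ on which $u$ is the least vertex. This set contains $v$. We use two published facts about a nowhere dense class $\C$.
\begin{enumerate}
\item[(F1)] For all $r$ and $\delta>0$, one can compute for $G\in\C$, in time $O(n^{1+\delta})$, an order in which all sets $\WR_r[v]$ have size $O(n^\delta)$ \cite{GKS17}. If $\C$ has bounded expansion, an order in which they have size $O(1)$ can be computed in linear time \cite{Dvo13}.
\item[(F2)] The class is \emph{uniformly quasi-wide} \cite{NO11}. That is, for every $r$ there is an $s$, and for every $m$ there is an $\ell$, with the following property. For any $\ell$ vertices of a graph $G\in\C$ there is a set $S$ of at most $s$ vertices such that $m$ of the given vertices lie outside $S$ and have pairwise distance greater than $r$ in $G-S$.
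\end{enumerate}

The next lemma is a coloured variant of the neighbourhood covers in \cite{GKS17}.

\begin{lemma}[Clustering]\label{lem:cover}
Fix $\rho\ge1$ and put $r=6\rho+3$. Let $G$ be an ordered graph on $B$ with $|\WR_r[v]|\le D$ for all $v$. In time $O(D^2|B|)$ one can compute a partition of $B$ into non-empty sets $H_u$, indexed by certain \emph{centres} $u\in B$, a colouring of the centres with at most $D$ colours, and trees $T_u\subseteq G$ with root $u$ and depth at most $r$, such that:
\begin{enumerate}
\item[(a)] the \emph{cluster} $X_u=N_\rho(H_u)$ is contained in $T_u$;
\item[(b)] clusters of distinct centres of the same colour are disjoint, and no edge joins them.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\rho'=2\rho+1$ and $H_u=\{v:\min N_{\rho'}(v)=u\}$. The centres are the vertices $u$ with $H_u\ne\varnothing$. Let $T_u$ be a breadth-first search tree of depth at most $r$ from $u$ in the subgraph induced by the vertices $\ge u$. It spans $\{v:u\in\WR_r[v]\}$. If $v\in H_u$ and $w\in N_\rho(v)$, then $u$ is joined to $w$ via $v$ by a walk of length at most $r$ inside $N_{\rho'}(v)$. This proves (a).

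Colour the centres greedily in increasing order, so that $u'$ has a different colour from all other centres in $\WR_r[u']$. Suppose that $u<u'$ and that $v\in H_u$ and $v'\in H_{u'}$ have distance at most $\rho'$. Concatenating shortest paths through $u',v',v,u$ gives a walk of length at most $3\rho'=r$ inside $N_{\rho'}(v')\cup N_{\rho'}(v)$. Its least vertex is $u$, so $u$ and $u'$ have different colours. Thus parts of the same colour have distance greater than $2\rho+1$, which proves (b).

Every subgraph with $m$ vertices has at most $Dm$ edges, and the trees have at most $D|B|$ vertices in total. So the searches take time $O(D^2|B|)$ if we perform them in increasing order and delete each root after its search. The sets $H_u$ are found by propagating minima for $\rho'$ rounds.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

Let $q$ be the quantifier rank of $\psi$, and put $\rho=2^q$ and $r=6\rho+3$. Let $s$ be given by (F2) for $r$, and let $\ell$ be given for $m=2s+2$. Put $\delta=\varepsilon/(q+\ell+2)$. By (F1), compute an order of $G$ with $|\WR_r[v]|\le D$ for all $v$, where $D=O(n^\delta)$. The same bound holds in all induced subgraphs.

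\paragraph{The recursion.}
A \emph{call} receives a set $B\subseteq V(G)$, a structure $\A$ over $G[B]$, and a finite set $\Theta$ of closed terms of rank at most $q$. The entries of $\A$ are constants $0,1$ or inputs of the circuit. The call builds gates for the values $t^\A$ with $t\in\Theta$. The first call has $B=V(G)$ and $\Theta=\{\psi\}$, and its signature consists of the kinds of literals that occur in $\psi$.

If $B$ is empty or all terms have rank $0$, then the values are fixed multiples of $1$. Otherwise let $p\ge1$ be the largest rank in $\Theta$. Each term in $\Theta$ is a polynomial in closed terms of the form $[\mu]\prod_y\mathbf t$, so it suffices to compute these. We treat all of them simultaneously, in four steps.
\begin{enumerate}
\item[(1)] Apply Lemma~\ref{lem:cover} to $G[B]$. For each colour that is used, let $H$ be the union of the parts $H_u$ of that colour. The product $\prod_y\mathbf t$ is the product in $K[M]$, over these at most $D$ sets $H$, of the partial products $\prod_{a\in H}\mathbf t^\A(a)$.

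\item[(2)] Fix $H$. By Theorem~\ref{thm:overlap}, applied to the coefficients of $\mathbf t$, the coefficients of the partial product are the values in $\A^H$ of the terms $[\nu]\prod_{y\in\In_0}\mathbf t^\circ$. These have rank at most $p$. By Lemma~\ref{lem:cover}(b), $\A^H$ is the disjoint union of its outer part and of its restrictions to the clusters $X_u$ of this colour. By Lemma~\ref{lem:composition}, it suffices to evaluate a fixed finite set of closed terms in each summand.

\item[(3)] In the outer part, $\In_0$ is empty, so terms of rank less than $p$ suffice. We evaluate them by one \emph{outer call} on $B\setminus H$.

\item[(4)] In a cluster $X_u$ we need terms of rank at most $p$. Let $u_1,\dots,u_{j-1}$ be the centres of the cluster calls that lead to the current call, with trees $T_1,\dots,T_{j-1}$. Put $u_j=u$ and $T_j=T_u$. For $i<j$ we have $B\subseteq V(T_i)$ by Lemma~\ref{lem:cover}(a), so $T_i$ contains a path $P_{ij}$ of length at most $r$ from $u_i$ to $u_j$. Put
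\[ S_j=\{u_j\}\cup\bigcup_{i<j}V(P_{ij}). \]
Remove the vertices of $S_j\cap X_u$ one at a time by Lemma~\ref{lem:deletion}. Then evaluate the resulting terms, which have rank at most $p$, by one \emph{cluster call} on $X_u\setminus S_j$.
\end{enumerate}
Each step is an exact equation between values in $K$. So the circuit is correct, provided that the recursion terminates.

\paragraph{Termination.}
Ranks never increase, and they drop in every outer call. So a branch of the recursion contains at most $q$ outer calls.

We claim that it contains fewer than $\ell$ cluster calls. This is the argument for the splitter game in \cite{GKS17}. The set $S_j$ is disjoint from the universe of the $j$-th cluster call and of all calls below it. Hence the centres $u_1,u_2,\dots$ are distinct. Moreover, $P_{ij}$ and $P_{i'j'}$ are disjoint whenever $i<j<i'<j'$, because $T_{i'}$ lies in such a universe.

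If there were $\ell$ centres, (F2) would give $2s+2$ of them with pairwise distance greater than $r$ in $G-S$, where $|S|\le s$. Pair these off in the order of their indices. The corresponding $s+1$ paths are disjoint and have length at most $r$, so each must contain its own vertex of $S$. This is a contradiction.

\paragraph{Size and time.}
The recursion has depth at most $q+\ell$, and $|S_j|\le\ell(r+1)$. The signature and the terms of a call depend only on the sequence of kinds of calls that lead to it, and on the numbers of deleted vertices. So only finitely many terms and polynomial maps ever occur. They are independent of $G$ and can be built into the algorithm.

Apart from its subcalls, a call on a non-empty set $B$ creates a bounded number of gates for each cluster and each colour. This makes $O(|B|)$ gates, including those of subcalls on the empty set. With balanced bracketings in steps (1) and (2), the call adds $O(\log n)$ to the depth.

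The call takes time $O(D^2|B|)$. For this we store the new distance predicates, but we do not tabulate the other entries. Those are needed only in step (4), boundedly many for each cluster. Each of them is traced back through boundedly many steps to a constant or to a literal of $\psi$. Whether the tuple of this literal is guarded can be tested in time $O(D)$.

For each colour, the outer call has at most $|B|$ vertices, and the cluster calls have at most $|B|$ vertices together. So the sizes of all subcalls sum to at most $2D|B|$. Altogether, time and size are
\[ O\big(D^2(2D)^{q+\ell}\,n\big)=O(n^{1+\varepsilon}), \]
and the depth is $O(\log n)$. On a class of bounded expansion, $D$ is constant and the order is found in linear time. \qed

\medskip
The theorem also covers formulae with free variables. The value of $\varphi(\bar a)$ is the value of $\exists\bar x(\bigwedge_iP_ix_i\land\varphi(\bar x))$, where $P_i$ is the indicator function of $\{a_i\}$. Thus one circuit serves all tuples.

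\section{The Dichotomy and Its Consequences}\label{sec:dichotomy}

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
Let $K$ be a commutative semiring, and let $\C$ be a hereditary class that contains arbitrarily large graphs. Assume that $K$ is naturally ordered or that the Clique Hypothesis holds. Then the following are equivalent.
\begin{enumerate}
\item[(a)] $K$ is uniformly periodic and $\C$ is nowhere dense.
\item[(b)] $(K,\C)$ has almost linear circuits, and these can be constructed in almost linear time.
\item[(c)] $(K,\C)$ has fixed-polynomial circuits.
\end{enumerate}
The implications from (a) to (b) and from (b) to (c) need no assumption.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:upper} gives (b) from (a), and (c) follows trivially from (b). Since $\C$ contains graphs of every size, Propositions~\ref{prop:nonperiodic} and~\ref{prop:dense} give (a) from (c).
\end{proof}

The tractable side contains all finite semirings and all fully idempotent ones. In particular it contains all lattice semirings, including $\mathrm{PosBool}[X]$ for infinite $X$. Over any of these, a sentence can be evaluated on a nowhere dense class in $O(n^{1+\varepsilon})$ steps, where a semiring operation counts as one step.

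The intractable side contains $\N$, $\N[X]$, and the tropical and Viterbi semirings. It also contains the \L ukasiewicz semiring, in which every element has finitely many powers, but no bound works for all elements. An absorptive semiring is naturally ordered and satisfies $x^{i+1}\le x^i$. So for the semirings singled out in \cite{BGN23} we obtain an unconditional criterion.

\begin{corollary}
An absorptive semiring has almost linear circuits on all nowhere dense classes if, and only if, it satisfies $x^i=x^{i+1}$ for some $i$. Otherwise $\psi_k$ needs size $n^{\Omega(k)}$ even on edgeless graphs.
\end{corollary}

For $K=\B$, constructing and evaluating the circuit gives another proof of the theorem of Grohe, Kreutzer and Siebertz. It also strengthens that theorem, since the circuit has no negation gates and reads each relation only in the polarities in which it occurs. This parallels the Gaifman normal form without added negations in \cite{BGN23}. In this stronger form, the theorem has an unconditional converse.

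\begin{corollary}[Model checking without negation]
A hereditary class $\C$ is nowhere dense if, and only if, the following holds for every negation-free sentence $\psi$ and every $\varepsilon>0$. For each $G\in\C$ there is a monotone Boolean circuit of size $O(n^{1+\varepsilon})$ that decides $\psi$ on all structures on $V(G)$ whose Gaifman graph is a subgraph of $G$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:upper} and Proposition~\ref{prop:dense} to $\B$.
\end{proof}

This does not conflict with the tractability of Boolean model checking on dense classes \cite{DMT26}. A provenance circuit has to handle all annotations of the edges of $G$, and therefore all subgraphs of $G$.

\section{Conclusion}

Gaifman normal forms are fragile in semiring semantics, but the main algorithmic consequence of locality holds much more widely. Every commutative semiring admits a rank-preserving decomposition into overlapping parts. The algebra of the semiring matters only when the values of many disjoint pieces have to be combined. An identity $x^i=x^j$ allows this to be done with boundedly many values, and for naturally ordered semirings we have shown that no other method gives circuits of fixed polynomial size.

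Three limitations remain. For semirings that are not naturally ordered, the lower bounds in general rely on the Clique Hypothesis. Apart from Proposition~\ref{prop:tropical}, they concern circuits with the constants $0$ and $1$, and it would be interesting to classify the semirings that are tractable when values can be compared. Finally, our circuits allow all relations to be annotated. If only unary relations carry annotations, one may ask whether almost linear circuits over uniformly periodic semirings exist on all monadically dependent classes.

\begin{thebibliography}{99}\small
\bibitem{AB87} N.~Alon and R.~Boppana. The monotone circuit complexity of Boolean functions. \emph{Combinatorica} 7, 1987.
\bibitem{ABS15} A.~Amarilli, P.~Bourhis and P.~Senellart. Provenance circuits for trees and treelike instances. \emph{ICALP}, 2015. arXiv:1511.08723.
\bibitem{BGLS26} S.~van Bergerem, M.~Grohe, C.~Lenz and N.~Schweikardt. A rank-preserving Gaifman normal form for first-order logic on weighted structures. arXiv:2609.37337, 2026.
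\bibitem{BS26} S.~van Bergerem and N.~Schweikardt. Counting on nowhere dense classes. arXiv:2609.18875, 2026.
\bibitem{BGN23} C.~Bizi\`ere, E.~Gr\"adel and M.~Naaf. Locality theorems in semiring semantics. \emph{MFCS}, 2023. arXiv:2303.12627.
\bibitem{BDGP26} S.~Brinke, A.~Dawar, E.~Gr\"adel and B.~Pago. Preservation theorems in semiring semantics. arXiv:2605.10829, 2026.
\bibitem{DMRT14} D.~Deutch, T.~Milo, S.~Roy and V.~Tannen. Circuits for Datalog provenance. \emph{ICDT}, 2014.
\bibitem{DMT26} J.~Dreier, N.~M\"ahlmann and S.~Toru\'nczyk. First-order model checking on monadically dependent graph classes. arXiv:2611.08143, 2026.
\bibitem{DT26} J.~Dreier and S.~Toru\'nczyk. A rank-preserving locality theorem. arXiv:2606.23180, 2026.
\bibitem{DP18} M.~Droste and E.~Paul. A Feferman--Vaught decomposition theorem for weighted MSO logic. \emph{MFCS}, 2018.
\bibitem{Dvo13} Z.~Dvo\v r\'ak. Constant-factor approximation of the domination number in sparse graphs. \emph{European J. Combin.} 34, 2013.
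\bibitem{DKT13} Z.~Dvo\v r\'ak, D.~Kr\'al' and R.~Thomas. Testing first-order properties for subclasses of sparse graphs. \emph{J. ACM} 60, 2013.
\bibitem{FKR25} A.~Z. Fan, P.~Koutris and S.~Roy. Circuits and formulas for Datalog over semirings. arXiv:2504.08914, 2025.
\bibitem{FV59} S.~Feferman and R.~Vaught. The first order properties of products of algebraic systems. \emph{Fund. Math.} 47, 1959.
\bibitem{FG01} M.~Frick and M.~Grohe. Deciding first-order properties of locally tree-decomposable structures. \emph{J. ACM} 48, 2001.
\bibitem{GM21} E.~Gr\"adel and L.~Mrkonji\'c. Elementary equivalence versus isomorphism in semiring semantics. \emph{ICALP}, 2021.
\bibitem{GT17} E.~Gr\"adel and V.~Tannen. Semiring provenance for first-order model checking. arXiv:1712.01980, 2017.
\bibitem{GKT07} T.~J. Green, G.~Karvounarakis and V.~Tannen. Provenance semirings. \emph{PODS}, 2007.
\bibitem{GKS17} M.~Grohe, S.~Kreutzer and S.~Siebertz. Deciding first-order properties of nowhere dense graphs. \emph{J. ACM} 64, 2017.
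\bibitem{JS82} M.~Jerrum and M.~Snir. Some exact complexity results for straight-line computations over semirings. \emph{J. ACM} 29, 1982.
\bibitem{NO11} J.~Ne\v set\v ril and P.~Ossona de Mendez. On nowhere dense graphs. \emph{European J. Combin.} 32, 2011.
\bibitem{Raz85} A.~A. Razborov. Lower bounds on the monotone complexity of some Boolean functions. \emph{Dokl. Akad. Nauk SSSR} 281, 1985.
\bibitem{She96} S.~Shelah. On the very weak 0-1 law for random graphs with orders. \emph{J. Logic Comput.} 6, 1996.
\bibitem{Tor20} S.~Toru\'nczyk. Aggregate queries on sparse databases. \emph{PODS}, 2020. arXiv:1912.12338.
\end{thebibliography}

\end{document}
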